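\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newenvironment{prf}{\begin{proof}[\bf Proof]}{\end{proof}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\im}{im}
\newcommand{\fa}{\mathfrak{a}}
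\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\RG}{{\bf R}\Gamma_{\fa}}
\newcommand{\LL}{{\bf L}\Lambda^{\fa}}
\newcommand{\RHom}{{\bf R}\!\Hom}
\newcommand{\Ra}{\widehat{R}^{\fa}}

\title{\bf The Exact Range of Grothendieck's Finiteness Conjecture\\ for Local Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fa$ be an ideal of a commutative noetherian ring $R$, and let $n\geq 2$. We prove that $\Hom_R(R/\fa,H^n_\fa(M))$ is finitely generated for every finitely generated module $M$ if and only if each irreducible component of the spectrum of the $\fa$-adic completion of $R$ either has cohomological dimension less than $n$ or meets $V(\fa)$ in dimension at most one. In that case $H^i_\fa(M)$ is $\fa$-cofinite for all $i\geq n$. This determines, for every ring and in every degree, when Grothendieck's finiteness conjecture and Hartshorne's cofiniteness question have positive answers. It also determines when cofiniteness of a complex can be read off from its cohomology modules.

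We further show that over a regular domain or an excellent normal domain, every ideal with connected zero set whose cohomological dimension exceeds its height is a counterexample to Grothendieck's conjecture. Finally, we answer a question of Faridian on stable under specialization sets.
\end{abstract}

\section{Introduction}

Every ring in this paper is commutative, noetherian and unital.

Let $\fa$ be an ideal of a ring $R$, and $M$ a finitely generated $R$-module. The local cohomology modules $H^i_\fa(M)$ are seldom finitely generated. If $\fa$ is maximal, they are artinian and so have finitely generated socles. Grothendieck conjectured in \cite[Expos\'e XIII, Conjecture 1.1]{Gr} that this much survives for every ideal.

\begin{question}\label{qG}
Is $\Hom_R(R/\fa,H^i_\fa(M))$ finitely generated for every finitely generated $R$-module $M$?
\end{question}

Hartshorne \cite{Ha} disproved the conjecture and introduced a stronger condition. A module or complex $X$ is \emph{$\fa$-cofinite} if $\Supp_R(X)\subseteq V(\fa)$ and $\Ext^j_R(R/\fa,X)$ is finitely generated for all $j$. The following two of his questions are stated in the generality adopted in Faridian's thesis \cite[Section 2.1]{Fa}. Another one asks whether the $\fa$-cofinite modules form an abelian subcategory.

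\begin{question}\label{qH}
Is $H^i_\fa(M)$ an $\fa$-cofinite module for every finitely generated $R$-module $M$?
\end{question}

\begin{question}\label{qC}
Is a complex $\fa$-cofinite exactly when all of its cohomology modules are?
\end{question}

One example gives a negative answer to all of them.

\begin{example}[{\cite[Section 3]{Ha}}]\label{exH}
Let $k$ be a field, $R=k[x,y][[u,v]]$, $\fa=(u,v)$ and $M=R/(xv+yu)$. Then $\Hom_R(R/\fa,H^2_\fa(M))$ is not finitely generated.
\end{example}

Since then, the problem has been to find the pairs $(R,\fa)$ for which the answers are positive. The main sufficient conditions grew out of work of Hartshorne, Huneke and Koh \cite{HK}, Delfino and Marley \cite{DM}, Yoshida \cite{Yo}, Melkersson \cite{Me1,Me2}, Bahmanpour and Naghipour \cite{BN}, and Divaani-Aazar, Faridian and Tousi \cite{DFT}. They are collected in \cite[Corollaries 2.3.11 and 2.4.11]{Fa} as follows.

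\begin{theorem}\label{known}
Suppose that $\cd(\fa,R)\leq 1$, or $\dim(R)\leq 2$, or $\dim(R/\fa)\leq 1$. Then Question \ref{qH} has a positive answer for all $i$. If $R$ is moreover $\fa$-adically complete, then so does Question \ref{qC} for bounded complexes.
\end{theorem}

Further results on Question \ref{qC} are in \cite{EK,YS}, and relations between Hartshorne's questions are studied in \cite[Theorem 2.4.10]{Fa} and \cite{TW}.

Less is known about necessary conditions. The closest earlier work is Bahmanpour's \cite{Ba2}. For complete local rings, he characterized through minimal primes the ideals for which Question \ref{qH} has a positive answer in all degrees at once; see also \cite{Ba1}. Our main theorem treats every noetherian ring, each degree separately, and the weaker finiteness condition that Grothendieck asked for. Question \ref{qG} always has a positive answer for $i\leq 1$, so only degrees $n\geq 2$ are at issue. We write $\Ra$ for the $\fa$-adic completion of $R$.

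\begin{theorem}\label{A}
Let $\fa$ be an ideal of $R$, and $n\geq 2$ an integer. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Hom_R(R/\fa,H^n_\fa(M))$ is finitely generated for every finitely generated $R$-module $M$.
\item[(ii)] $H^n_\fa(M)$ is $\fa$-cofinite for every finitely generated $R$-module $M$.
\item[(iii)] $H^i_\fa(M)$ is $\fa$-cofinite for every finitely generated $R$-module $M$ and every $i\geq n$.
\item[(iv)] Every minimal prime $\fp$ of $\Ra$ satisfies $\cd(\fa,\Ra/\fp)<n$ or $\dim\big(\Ra/(\fa\Ra+\fp)\big)\leq 1$.
\end{enumerate}
\end{theorem}

Thus, on each component of the completion, the conjecture holds for one of two reasons: the local cohomology vanishes, or the zero set of $\fa$ has dimension at most one. For instance, let $R$ be a regular domain or an excellent normal domain, and let $V(\fa)$ be connected of dimension at least two. Then Question \ref{qG} has a negative answer precisely in the degrees $2\leq i\leq \cd(\fa,R)$; see Corollary \ref{normalization}.

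The case $n=2$ governs Hartshorne's questions in all degrees.

\begin{theorem}\label{B}
Question \ref{qG} for $i=2$, Question \ref{qH} for $i=1$, Question \ref{qH} for all $i$, and Question \ref{qC} for complexes with cohomology bounded below all have the same answer. It is positive if and only if every minimal prime $\fp$ of $\Ra$ satisfies $\cd(\fa,\Ra/\fp)\leq 1$ or $\dim\big(\Ra/(\fa\Ra+\fp)\big)\leq 1$.
\end{theorem}

We also obtain a statement about a single module. Let $R$ be a regular ring containing a field, and let $i$ exceed the heights of all minimal primes of $\fa$. Huneke and Koh \cite{HK} in positive characteristic, and Lyubeznik \cite{Ly} in characteristic zero, proved that $\Hom_R(R/\fa,H^i_\fa(R))$ is finitely generated only if $H^i_\fa(R)=0$. Marley and Vassilev \cite{MV} obtained non-cofiniteness in degree $\dim(R)-1$ from a disconnected punctured spectrum. In the top degree we need neither regularity nor a field.

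\begin{theorem}\label{C}
Let $R$ be a domain whose local rings are analytically irreducible, for example a regular domain or an excellent normal domain. Let $\fa$ be a proper ideal with $V(\fa)$ connected, and suppose that $c:=\cd(\fa,R)>\Ht(\fa)$. Then $\Hom_R(R/\fa,H^c_\fa(M))$ is not finitely generated for any faithful finitely generated $R$-module $M$.
\end{theorem}

The implication (iv) $\Rightarrow$ (iii) of Theorem \ref{A} follows quickly from known results; the substance is (i) $\Rightarrow$ (iv). In Section 3 we apply derived completion to a truncation of $\RG(M)$. This shows that a cofinite truncation at $n$ excludes components on which $\fa$ has height less than $n$ and cohomological dimension at least $n$, and it leads to Theorem \ref{C}. In Section 4 we use this, with Grothendieck's connectedness theorem, to determine the shape of a smallest local counterexample to Theorem \ref{A}, and then rule it out. Theorem \ref{B} is proved in Section 5. In Section 6 we answer \cite[Question 2.5.13]{Fa}.

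\section{Module and Complex Prerequisites}

In this section, we fix notation and record the known results that we use.

Recall that $\cd(\fa,M)=\sup\{i \mid H^i_\fa(M)\neq 0\}$. Over an $R$-algebra $S$, we write $H^i_\fa$, $\cd(\fa,-)$ and ``$\fa$-cofinite'' for the notions attached to $\fa S$. We identify $\Hom_R(R/\fa,N)$ with $(0:_N\fa)$. The dimension of a set of primes is the supremum of the lengths of chains in it. For a local ring $S$, the completion at the maximal ideal is denoted by $\widehat{S}$.

Complexes are indexed cohomologically, and $\sup X$ and $\inf X$ refer to the nonzero cohomology of $X$. The categories $\D^+(R)$ and $\D^b(R)$ consist of the complexes whose cohomology is bounded below and bounded, respectively. A subscript $f$ means that the cohomology modules are finitely generated.

\begin{proposition}\label{cd}
Let $\fa$ and $\fb$ be ideals of $R$, and let $M$ and $N$ be finitely generated $R$-modules.
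\begin{enumerate}
\item[(i)] If $\Supp_R(M)\subseteq\Supp_R(N)$, then $\cd(\fa,M)\leq\cd(\fa,N)$. Hence $\cd(\fa,M)$ is the maximum of $\cd(\fa,R/\fp)$ over the minimal primes $\fp$ of $\Supp_R(M)$, and a module-finite extension of domains does not change cohomological dimension.
\item[(ii)] If $\fq$ is minimal over $\fa+\fb$, then $H^t_\fa(R/\fb)_\fq\neq 0$ for $t=\Ht(\fq/\fb)$.
\item[(iii)] For $z\in R$ there are exact sequences
$$H^i_\fa(M)\rightarrow H^i_\fa(M)_z\rightarrow H^{i+1}_{\fa+(z)}(M)\rightarrow H^{i+1}_\fa(M).$$
\end{enumerate}
\end{proposition}

\begin{prf}
See \cite[Theorem 2.2]{DNT} and \cite[6.1.4 and 8.1.2]{BS}.
\end{prf}

\begin{proposition}\label{complete}
Let $(S,\fn)$ be a complete local domain of dimension $d$, and $\fa$ a proper ideal of $S$.
\begin{enumerate}
\item[(i)] $\Ht(\fa)+\dim(S/\fa)=d$.
\item[(ii)] If $\dim(S/\fa)\geq 1$, then $\cd(\fa,S)\leq d-1$.
\item[(iii)] If $V(\fa)$ is the union of two closed sets that meet only in $\fn$, and each contains a prime other than $\fn$, then $\cd(\fa,S)=d-1$.
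\item[(iv)] Let $0\neq f\in\fn$, and divide the minimal primes of $fS$ into two nonempty sets. Then some $Y$ in the first set and some $Y'$ in the second satisfy $\dim(S/(Y+Y'))\geq d-2$.
\item[(v)] The normalization $B$ of $S$ is a complete local domain, module-finite over $S$. The completions of the local rings of $S$ are reduced, and those of $B$ are normal domains.
\end{enumerate}
\end{proposition}

\begin{prf}
Complete local rings are excellent, which gives (i) and (v); see \cite[\S\S 31--32]{Mat}. Part (ii) is the Lichtenbaum--Hartshorne theorem, and (iv) is Grothendieck's connectedness theorem; see \cite[8.2.1 and 19.2.12]{BS}. In (iii), the Mayer--Vietoris sequence and (ii) show that $H^{d-1}_\fa(S)$ surjects onto $H^d_\fn(S)\neq 0$.
\end{prf}

If two terms of a short exact sequence or of a distinguished triangle are $\fa$-cofinite, then so is the third. A complex in $\D^+(R)$ with $\fa$-cofinite cohomology modules is $\fa$-cofinite, by the hypercohomology spectral sequence. For finitely generated $M$, the complex $\RG(M)$ is $\fa$-cofinite, because $\RHom_R(R/\fa,\RG(M))\simeq\RHom_R(R/\fa,M)$.

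Cofiniteness of a module $N$, and finite generation of $(0:_N\fa)$, ascend along flat maps and descend along faithfully flat maps. For an $\fa$-torsion module they mean the same over $R$ and over $\Ra$. For a module over a quotient ring of $R$ they mean the same over both rings, since cofiniteness can be tested on Koszul homology \cite[Theorem 2.1]{Me1}. We use these facts without comment.

\begin{proposition}\label{cof}
Let $N$ be an $R$-module with $\Supp_R(N)\subseteq V(\fa)$.
\begin{enumerate}
\item[(i)] If $(0:_N\fa)$ has finite length, then $N$ is $\fa$-cofinite.
\item[(ii)] If $\dim\Supp_R(N)\leq 1$, and $\Hom_R(R/\fa,N)$ and $\Ext^1_R(R/\fa,N)$ are finitely generated, then $N$ is $\fa$-cofinite.
\item[(iii)] If $J$ is an ideal with $\dim(R/(\fa+J))\leq 1$, and $X$ is a bounded complex of finitely generated $R/J$-modules, then every $H^i_\fa(X)$ is $\fa$-cofinite with support of dimension at most one.
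\end{enumerate}
\end{proposition}

\begin{prf}
See \cite[Proposition 4.1]{Me1}, \cite[Proposition 2.6]{BNS}, and \cite[Corollary 2.4.9]{Fa} applied to $R/J$.
\end{prf}

The following consequence is used several times.

\begin{lemma}\label{image}
Let $\varphi:N\rightarrow L$ be a homomorphism. Suppose that $N$ is $\fa$-cofinite with $\dim\Supp_R(N)\leq 1$, and that $(0:_L\fa)$ is finitely generated. Then $\ker\varphi$ and $\im\varphi$ are $\fa$-cofinite.
\end{lemma}

\begin{prf}
The module $\Hom_R(R/\fa,\ker\varphi)$ is finitely generated. So is $\Ext^1_R(R/\fa,\ker\varphi)$, by the exact sequence
$$\Hom_R(R/\fa,\im\varphi)\rightarrow\Ext^1_R(R/\fa,\ker\varphi)\rightarrow\Ext^1_R(R/\fa,N).$$
Proposition \ref{cof} (ii) shows that $\ker\varphi$ is $\fa$-cofinite, and then so is $\im\varphi$.
\end{prf}

Let $\LL$ be the derived completion functor. It is triangulated and has finite cohomological amplitude, and one has $\RG\LL\simeq\RG$ and $\LL\RG\simeq\LL$; see \cite{AJL}. The next lemma goes back to \cite{Ha}. For bounded complexes, see \cite{PSY} or \cite[Lemma 2.4.2]{Fa}.

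\begin{lemma}\label{mgm}
Suppose that $R$ is $\fa$-adically complete, and that $X\in\D^+(R)$ is $\fa$-cofinite. Then $Y:=\LL(X)$ lies in $\D^+_f(R)$, and $\RG(Y)\simeq X$. If $X$ has bounded cohomology, then so does $Y$.
\end{lemma}

\begin{prf}
Only the finite generation of the cohomology of $Y$ needs proof. Induction on $i$ shows that $\Ext^i_R(L,X)$ is finitely generated for every finitely generated $R/\fa$-module $L$. Let $K$ be the Koszul complex on generators $a_1,\ldots,a_r$ of $\fa$. Its cohomology modules are finitely generated $R/\fa$-modules, and it is self-dual up to shift. Hence $K\otimes_RY\simeq K\otimes_RX$ lies in $\D_f(R)$.

Put $Y_j=K(a_1,\ldots,a_j)\otimes_RY$. The modules $H^i(Y_j)$ are derived $\fa$-complete, and $H^i(Y_{j-1})/a_jH^i(Y_{j-1})$ embeds in $H^i(Y_j)$. A derived $\fa$-complete module $L$ with $L/\fa L$ finitely generated is itself finitely generated, by the derived Nakayama lemma \cite[Tag 091N]{St} applied to the cokernel of a suitable map $R^s\rightarrow L$. Descending induction on $j$ now shows that $Y_0=Y$ lies in $\D_f(R)$.
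\end{prf}

\section{Cofiniteness of Top Local Cohomology Modules}

In this section, we show that cofiniteness of local cohomology constrains the components of a module, and we prove Theorem \ref{C}.

We begin with two estimates. Both are essentially known; for the first one, compare \cite{DY}. Recall that $\depth X_\fq=\inf\RHom_{R_\fq}(\kappa(\fq),X_\fq)$.

\begin{lemma}\label{estimates}
Let $X\in\D^b_f(R)$ and $\fp\in\Supp_R(X)$.
\begin{enumerate}
\item[(i)] $\sup\RG(X)\geq\sup X_\fp+\cd(\fa,R/\fp)$.
\item[(ii)] If $\fp$ is a minimal prime of $R$, then $\inf\RG(X)_\fq\leq\inf X_\fp+\Ht(\fq/\fp)$ for every prime $\fq\supseteq\fa+\fp$.
\end{enumerate}
\end{lemma}

\begin{prf}
(i): Let $\check{C}$ be the \v{C}ech complex on generators of $\fa$, let $E$ be an injective cogenerator, and put $Y=\Hom_R(\check{C},E)$. Then $\sup\RG(X)=-\inf\RHom_R(X,Y)$. For any $Z\in\D^+(R)$ one has $\inf Z=\inf_\fq\depth Z_\fq$, with the infimum attained at the associated primes of the lowest cohomology module. Adjunction and Nakayama's lemma give $\depth\RHom_R(X,Y)_\fq=\depth Y_\fq-\sup X_\fq$. Therefore
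$$\sup\RG(X)=\sup\{\sup X_\fq-\depth Y_\fq \mid \fq\in\Supp_R(X)\}.$$
For the module $R/\fp$ this reads $\cd(\fa,R/\fp)=\sup\{-\depth Y_\fq\mid\fq\supseteq\fp\}$. Since $\sup X_\fq\geq\sup X_\fp$ whenever $\fq\supseteq\fp$, the inequality follows.

(ii): Let $\fp'\subset\fq'$ be adjacent primes, with $j:=\depth X_{\fp'}$ finite. Localize at $\fq'$ and take $x\in\fq'\setminus\fp'$. The module $\Ext^j_R(R/\fp',X)$ is nonzero and finitely generated, so $x$ does not act surjectively on it. Hence $\Ext^{j+1}_R(R/(\fp'+(x)),X)\neq 0$. As $R/(\fp'+(x))$ has finite length, we get $\depth X_{\fq'}\leq j+1$.

Since $\fp$ is minimal, $\depth X_\fp=\inf X_\fp$. Following a saturated chain from $\fp$ to $\fq$, we obtain $\depth X_\fq\leq\inf X_\fp+\Ht(\fq/\fp)$. Finally, $\fq\supseteq\fa$ gives $\depth X_\fq=\depth\RG(X)_\fq\geq\inf\RG(X)_\fq$.
\end{prf}

The next theorem is our main tool.

\begin{theorem}\label{gap}
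Suppose that $R$ is $\fa$-adically complete. Let $M$ be a finitely generated $R$-module and $n$ an integer. Assume that $H^i_\fa(M)$ is $\fa$-cofinite either for all $i\geq n$ or for all $i<n$. Let $\fp$ be minimal in $\Supp_R(M)$ with $\cd(\fa,R/\fp)\geq n$. Then every prime $\fq\supseteq\fa+\fp$ satisfies
$$\Ht(\fq/\fp)\geq n\qquad\text{and}\qquad\fq\in\bigcup_{i\geq n}\Supp_R(H^i_\fa(M)).$$
\end{theorem}

\begin{prf}
Replacing $R$ by $R/\ann_R(M)$, we may assume that $\fp$ is a minimal prime of $R$. In the truncation triangle
$$\tau_{<n}\RG(M)\rightarrow\RG(M)\rightarrow\tau_{\geq n}\RG(M)\rightarrow,$$
the middle term and one of the outer terms are $\fa$-cofinite, so all three are. Apply $\LL$. Since $\LL\RG(M)\simeq M$, Lemma \ref{mgm} yields a triangle $X'\rightarrow M\rightarrow X''\rightarrow$ in $\D^b_f(R)$ with
$$\RG(X')\simeq\tau_{<n}\RG(M)\qquad\text{and}\qquad\RG(X'')\simeq\tau_{\geq n}\RG(M).$$
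By Lemma \ref{estimates} (i), $\sup X'_\fp\leq n-1-\cd(\fa,R/\fp)<0$. Hence the nonzero module $M_\fp$ embeds in $H^0(X'')_\fp$, and so $\inf X''_\fp\leq 0$. Now Lemma \ref{estimates} (ii) gives
$$n\leq\inf\RG(X'')_\fq\leq\Ht(\fq/\fp).$$
In particular $\RG(X'')_\fq\neq 0$, which is the second assertion.
\end{prf}

To pass from cofiniteness to Grothendieck's weaker condition, we need two lemmas.

\begin{lemma}\label{punctual}
Let $(S,\fn)$ be a complete local ring, $\fa$ a proper ideal, and $M\neq 0$ a finitely generated $S$-module. Put $c=\cd(\fa,M)$ and $N=H^c_\fa(M)$. Suppose that $(0:_N\fa)$ is finitely generated, and that $\cd(\fa+(z),M)\leq c$ for every $z\in\fn$. If $\fp$ is minimal in $\Supp_S(M)$ and $\cd(\fa,S/\fp)=c$, then $\fa+\fp$ is $\fn$-primary.
\end{lemma}

\begin{prf}
The set $\Ass_S(N)=\Ass_S(0:_N\fa)$ is finite. Choose $z\in\fn$ outside its nonmaximal members. The kernel $N'$ of $N\rightarrow N_z$ is then supported at $\fn$ only, so it is $\fa$-cofinite by Proposition \ref{cof} (i).

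The map $N\rightarrow N_z$ is surjective by Proposition \ref{cd} (iii). As $\Ext^1_S(S/\fa,N')$ is finitely generated, so is $(0:_{N_z}\fa)$. But $z$ acts bijectively on this module, so it vanishes by Nakayama's lemma. Since $N_z$ is $\fa$-torsion, $N_z=0$.

Thus $N=N'$ is $\fa$-cofinite and supported at $\fn$ only. Theorem \ref{gap}, with $n=c$, gives $V(\fa+\fp)=\{\fn\}$.
\end{prf}

\begin{lemma}\label{addz}
Let $(S,\fn)$ be a complete local domain, $\fa$ a proper ideal, and $c=\cd(\fa,S)$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\Supp_S(H^c_\fa(S))=\{\fn\}$.
\item[(b)] $\dim(S)=c+1$ and $\dim(S/\fa)\geq 2$.
\end{enumerate}
Then $\cd(\fa+(z),S)\leq c$ for every $z\in\fn$.
\end{lemma}

\begin{prf}
In case (a), $H^i_\fa(S)_z=0=H^{i+1}_\fa(S)$ for all $i\geq c$, and Proposition \ref{cd} (iii) applies. In case (b), $\dim(S/(\fa+(z)))\geq 1$, and Proposition \ref{complete} (ii) applies.
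\end{prf}

We can now prove Theorem \ref{C}.

\begin{proof}[\bf Proof of Theorem \ref{C}]
Put $N=H^c_\fa(M)$, and suppose that $(0:_N\fa)$ is finitely generated. We show that $\Ht(\fa)=c$. By Proposition \ref{cd} (i), the set $V_1:=\Supp_R(N)$ consists of the primes $\fq$ with $\cd(\fa,R_\fq)=c$. For such a prime, put $S=\widehat{R_\fq}$. This is a domain, and $S\otimes_RM$ is a faithful $S$-module. Lemmas \ref{punctual} and \ref{addz} therefore give:
\begin{center}
$(\ast)$\quad if $S$ satisfies (a) or (b) of Lemma \ref{addz}, then $\dim(S/\fa S)=0$.
\end{center}

If $\fq$ is minimal in $V_1$, then $S$ satisfies (a). By $(\ast)$, the prime $\fq$ is minimal over $\fa$, and $\Ht(\fq)=\cd(\fa,S)=c$. Together with Proposition \ref{cd} (ii), this shows that $V_1$ is the union of the irreducible components of $V(\fa)$ of height $c$, and that all other components have height less than $c$. Let $V_2$ be the union of those other components.

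Suppose that $V_2\neq\emptyset$. Since $V(\fa)$ is connected, we can choose $\fq$ minimal in $V_1\cap V_2$. It is not a minimal prime of $\fa$. The preimages of $V_1$ and $V_2$ in $\Spec(S)$ thus satisfy the hypothesis of Proposition \ref{complete} (iii), so $\dim(S)=c+1$. As $\fq\in V_2$, we have $\Ht(\fa S)\leq c-1$, whence $\dim(S/\fa S)\geq 2$. So $S$ satisfies (b), contrary to $(\ast)$. Hence $V_2=\emptyset$ and $\Ht(\fa)=c$.
\end{proof}

Over Cohen--Macaulay rings, this settles Question \ref{qH} for the ring itself.

\begin{corollary}\label{CM}
Let $R$ be a Cohen--Macaulay domain whose local rings are analytically irreducible, and let $\fa$ be a proper ideal with $V(\fa)$ connected. Put $h=\Ht(\fa)$ and $c=\cd(\fa,R)$. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $H^i_\fa(R)$ is $\fa$-cofinite for every $i$.
\item[(ii)] $\Hom_R(R/\fa,H^c_\fa(R))$ is finitely generated.
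\item[(iii)] $H^h_\fa(R)$ is $\fa$-cofinite.
\item[(iv)] $H^i_\fa(R)=0$ for every $i\neq h$.
\end{enumerate}
\end{corollary}

\begin{prf}
We have $H^i_\fa(R)=0$ for $i<h$. Since $\RG(R)$ is $\fa$-cofinite, (iv) implies (i). Clearly (i) implies (ii) and (iii), and (ii) implies (iv) by Theorem \ref{C}.

(iii) $\Rightarrow$ (iv): Let $\fq$ lie on a component of $V(\fa)$ of height $h$. Theorem \ref{gap}, applied to $\widehat{R_\fq}$ with $n=h+1$, gives $\cd(\fa,R_\fq)\leq h$. So no component of larger height passes through $\fq$. By connectedness, all components have height $h$, and then $c=h$.
\end{prf}

\section{Cofiniteness in a Fixed Degree}

In this section, we prove Theorem \ref{A} and make its criterion explicit for local rings and for excellent rings. We fix an ideal $\fa$ of $R$ and an integer $n\geq 2$.

\begin{definition}\label{adm}
Let $S$ be an $R$-algebra. A prime $\fp$ of $S$ is \emph{$n$-obstructive} if
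$$\cd(\fa,S/\fp)\geq n\qquad\text{and}\qquad\dim(S/(\fa S+\fp))\geq 2.$$
We call $S$ \emph{$n$-admissible} if it has no $n$-obstructive prime.
\end{definition}

\begin{remark}\label{monotone}
By Proposition \ref{cd} (i), a prime contained in an $n$-obstructive prime is $n$-obstructive. So admissibility can be tested on minimal primes, and condition (iv) of Theorem \ref{A} says that $\Ra$ is $n$-admissible. Moreover, if $S\rightarrow S'$ is module-finite, then a prime of $S'$ is $n$-obstructive if and only if its contraction to $S$ is.
\end{remark}

Sufficiency is the easier direction.

\begin{proposition}\label{suff}
Let $S$ be an $n$-admissible $R$-algebra, and $M$ a finitely generated $S$-module. Let $M'$ be the largest submodule of $M$ with $\cd(\fa,M')<n$. Then $\Supp_S(M/M')\cap V(\fa S)$ has dimension at most one. For every $i\geq n$, the module $H^i_\fa(M)$ is $\fa$-cofinite with support of dimension at most one.
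\end{proposition}

\begin{prf}
The submodule $M'$ exists by Proposition \ref{cd} (i). By its maximality, every associated prime $\fp$ of $M/M'$ has $\cd(\fa,S/\fp)\geq n$, and therefore $\dim(S/(\fa S+\fp))\leq 1$. This proves the first assertion. For $i\geq n$ we have $H^i_\fa(M)\cong H^i_\fa(M/M')$, so Proposition \ref{cof} (iii) gives the second.
\end{prf}

The heart of the paper is the following converse for local rings. The equation used in Step 2 of its proof is modelled on Example \ref{exH}; such hypersurfaces also underlie \cite{Ba2}.

\begin{theorem}\label{local}
Let $(R,\fm)$ be a local ring. Suppose that $\Hom_R(R/\fa,H^n_\fa(R/\fp))$ is finitely generated for every prime $\fp$ of $R$. Then $\widehat{R}$ is $n$-admissible.
\end{theorem}

\begin{prf}
We may assume that $\fa\subseteq\fm$, and we argue by induction on $\dim(R)$. The hypothesis passes to quotients and to localizations of $R$. Every prime of $\widehat{R}$ comes from a prime of $\widehat{R/\fp}$ for some minimal prime $\fp$ of $R$, so we may assume that $R$ is a domain. By the induction hypothesis, Remark \ref{monotone} and Proposition \ref{suff}, we have:
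\begin{enumerate}
\item[(I)] An $n$-obstructive prime of a module-finite $\widehat{R}$-algebra contracts to zero in $R$.
\item[(II)] For every prime $\fq\neq\fm$ of $R$ and every $i\geq n$, the $R_\fq$-module $H^i_\fa(R_\fq)$ is $\fa$-cofinite.
\end{enumerate}

Suppose that $\widehat{R}$ is not $n$-admissible. In Steps 1--3, let $P$ be any $n$-obstructive minimal prime of $\widehat{R}$, and let $(B,\fn)$ be the normalization of $\widehat{R}/P$. Then $R$ embeds in $B$, the ideal $\fm B$ is $\fn$-primary, and $\cd(\fa,B)\geq n$. Put
$$d=\dim(B),\qquad e=\dim(B/\fa B)\geq 2,\qquad h=\Ht(\fa B)=d-e.$$

\medskip
\noindent\textbf{Step 1.} \emph{Let $Q\neq\fn$ be a prime of $B$ containing $\fa$. If $\cd(\fa,B_Q)\geq n$, then $\Ht(\fa B_Q)\geq n$.}

Let $Q_0$ and $\fq$ be the contractions of $Q$ to $\widehat{R}$ and to $R$. Then $\fq\neq\fm$. The completion $T$ of $\widehat{R}_{Q_0}$ is flat over $R_\fq$, so $H^i_\fa(T)$ is $\fa$-cofinite for all $i\geq n$, by (II).

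The ring $B'=\widehat{B_Q}$ is a domain, and it is a direct factor of the module-finite $T$-algebra $B\otimes_{\widehat{R}}T$. Let $P'$ be the kernel of $T\rightarrow B'$. Since $\Ass_{\widehat{R}}(B)=\{P\}$, flatness gives
$$P'\in\Ass_T(B\otimes_{\widehat{R}}T)=\Ass_T(T/PT).$$
The ring $T/PT$ is reduced, so $P'$ is minimal over $PT$, and it contracts to $P$. As $P$ is a minimal prime of $\widehat{R}$, it follows that $P'$ is a minimal prime of $T$.

Now $T/P'\subseteq B'$ is a module-finite extension of complete local domains. By Propositions \ref{cd} (i) and \ref{complete} (i), the ideal generated by $\fa$ has the same cohomological dimension and the same height in both rings. These are $\cd(\fa,B_Q)$ and $\Ht(\fa B_Q)$. The assertion follows from Theorem \ref{gap}, applied to the $T$-module $T$ and the prime $P'$.

\medskip
\noindent\textbf{Step 2.} \emph{We have $h<n$.}

Suppose that $h\geq n$, so that $h\geq 2$. Nonmaximal primes of $B$ contract to nonmaximal primes of $R$. By prime avoidance in $R$, we can therefore choose $z_1,\ldots,z_e\in\fm$ that form a system of parameters of $B/\fa B$ and part of a system of parameters of $B$. Since $(\fa,z_1,\ldots,z_e)B$ is $\fn$-primary, we can complete them to a system of parameters of $B$ by elements $x_1,\ldots,x_h\in\fa$. Put
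$$f=x_1z_1+x_2z_2\in\fa.$$
Then $f\neq 0$, because a minimal prime of $z_1B$ contains neither $x_2$ nor $z_2$.

Choose a prime $Z\supseteq(\fa,z_3,\ldots,z_e)B$ with $\dim(B/Z)=2$, and a prime $Y\subseteq Z$ minimal over $(f,z_3,\ldots,z_e)B$. Then $\dim(B/Y)\geq d-(e-1)=h+1$.

Suppose that $x_2\in\sqrt{Y+z_1B}$ and $x_1\in\sqrt{Y+z_2B}$. Then the $h$ elements $z_1,z_2,x_3,\ldots,x_h$ generate an ideal of $B/Y$ that is primary to the maximal ideal, which is impossible. By symmetry, we may therefore assume that some minimal prime $Y_1$ of $Y+z_1B$ does not contain $x_2$. As $f,z_1\in Y_1$, we get $z_2\in Y_1$. So $Y_1$ contains all of $z_1,\ldots,z_e$, and $\fa B+Y_1$ is $\fn$-primary. Hence
$$\cd(\fa,B/Y)\geq\cd(\fa,B/Y_1)=\dim(B/Y_1)\geq h\geq n.$$
Also $\fa B+Y\subseteq Z$. Thus $Y$ is $n$-obstructive and contains $f$, contrary to (I).

\medskip
\noindent\textbf{Step 3.} \emph{We have $\cd(\fa,B)=n$, and either $d=n+1$ or $\Supp_B(H^n_\fa(B))=\{\fn\}$.}

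By Proposition \ref{complete} (ii), $n\leq\cd(\fa,B)\leq d-1$. This settles the case $d=n+1$, so assume that $d\geq n+2$.

Let $V_1$ be the union of the irreducible components of $V(\fa B)$ of height at least $n$, and let $V_2$ be the union of those of height less than $n$. By Step 2, $V_2$ is nonempty, and it has dimension at least $d-n+1\geq 3$. By Step 1,
\begin{equation}\label{eqV2}
\cd(\fa,B_Q)<n\qquad\text{for every }Q\in V_2\setminus\{\fn\}.
\end{equation}
In view of Proposition \ref{cd} (ii), this forces $V_1\cap V_2\subseteq\{\fn\}$.

Choose $0\neq f\in\fa$. Let $\mathcal{Y}$ be the set of minimal primes $Y$ of $fB$ such that $V(Y)\cap V_2\neq\{\fn\}$. It is nonempty, since $V_2\subseteq V(fB)$. We claim that every $Y\in\mathcal{Y}$ satisfies
\begin{equation}\label{eqY}
\cd(\fa,B/Y)<n\qquad\text{and}\qquad V(\fa B+Y)\subseteq V_2.
\end{equation}
Pick $Q\in V(Y)\cap V_2$ with $Q\neq\fn$. If $\dim(B/(\fa B+Y))\leq 1$, then $Q$ is minimal over $\fa B+Y$, and $\Ht(Q/Y)=d-2\geq n$. This gives $\cd(\fa,B_Q)\geq n$, contrary to \eqref{eqV2}. So $\dim(B/(\fa B+Y))\geq 2$. As $f\in Y$, the prime $Y$ is not $n$-obstructive, by (I). Hence $\cd(\fa,B/Y)<n$. If $V(Y)\cap V_1$ contained a prime other than $\fn$, then Proposition \ref{complete} (iii) would give $\cd(\fa,B/Y)=d-2\geq n$. This proves \eqref{eqY}.

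Next, suppose that some minimal prime of $fB$ lies outside $\mathcal{Y}$. By Proposition \ref{complete} (iv), there are minimal primes $Y\in\mathcal{Y}$ and $Y'\notin\mathcal{Y}$ with $\dim(B/(Y+Y'))\geq d-2$. By \eqref{eqY},
$$V(\fa B+Y+Y')\subseteq V_2\cap V(Y')=\{\fn\}.$$
Therefore $\cd(\fa,B/Y)\geq\dim(B/(Y+Y'))\geq n$, contrary to \eqref{eqY}.

So \eqref{eqY} holds for every minimal prime of $fB$. It follows that $\cd(\fa,B/fB)<n$ and that $V(\fa B)=V_2$. The first fact shows that, for $i>n$, the element $f\in\fa$ acts injectively on the $\fa$-torsion module $H^i_\fa(B)$. Hence $\cd(\fa,B)=n$. The second fact and \eqref{eqV2} show that $H^n_\fa(B)$ is supported at $\fn$ only.

\medskip
\noindent\textbf{Step 4.} \emph{The contradiction.}

By Step 3, Lemma \ref{addz} and Proposition \ref{cd} (i), every $n$-obstructive minimal prime $P$ of $\widehat{R}$ satisfies
\begin{equation}\label{eqP}
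\cd(\fa,\widehat{R}/P)\leq n\qquad\text{and}\qquad\cd(\fa\widehat{R}+(z),\widehat{R}/P)\leq n\quad\text{for all }z\in\fm\widehat{R}.
\end{equation}
By Proposition \ref{cd} (iii), the same holds for every prime $P$ with $\cd(\fa,\widehat{R}/P)<n$.

Let $\ft$ be the largest ideal of $\widehat{R}$ such that $\Supp_{\widehat{R}}(\ft)\cap V(\fa\widehat{R})$ has dimension at most one, and put $M=\widehat{R}/\ft$. By maximality, every associated prime $P$ of $M$ has $\dim(\widehat{R}/(\fa\widehat{R}+P))\geq 2$. Conversely, a minimal prime of $\widehat{R}$ with this property lies outside $\Supp(\ft)$. So the minimal primes of $\Supp(M)$ are exactly the minimal primes of $\widehat{R}$ with this property. They all satisfy \eqref{eqP}, and at least one is $n$-obstructive. Hence $\cd(\fa,M)=n$, and $\cd(\fa\widehat{R}+(z),M)\leq n$ for all $z\in\fm\widehat{R}$.

Consider the exact sequence
$$H^n_\fa(\ft)\xrightarrow{\varphi}H^n_\fa(\widehat{R})\rightarrow H^n_\fa(M)\rightarrow H^{n+1}_\fa(\ft).$$
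Its outer terms are $\fa$-cofinite with support of dimension at most one, by Proposition \ref{cof} (iii). The hypothesis of the theorem for $\fp=0$ shows that $(0:_{H^n_\fa(\widehat{R})}\fa)$ is finitely generated. By Lemma \ref{image}, $\im\varphi$ is $\fa$-cofinite. It follows that the submodule annihilated by $\fa$ is finitely generated in $H^n_\fa(\widehat{R})/\im\varphi$, and hence also in $H^n_\fa(M)$.

Lemma \ref{punctual} now applies to $M$. It shows that $\dim(\widehat{R}/(\fa\widehat{R}+P))=0$ for an $n$-obstructive minimal prime $P$, which is absurd.
\end{prf}

It remains to pass from local rings to arbitrary rings.

\begin{proof}[\bf Proof of Theorem \ref{A}]
(iv) $\Rightarrow$ (iii): Apply Proposition \ref{suff} to the $\Ra$-module $\Ra\otimes_RM$, which has the same local cohomology as $M$.

(iii) $\Rightarrow$ (ii) $\Rightarrow$ (i): Clear.

(i) $\Rightarrow$ (iii): By Theorem \ref{local}, $\widehat{R_\fm}$ is $n$-admissible for every maximal ideal $\fm$. Proposition \ref{suff} and going-down for $R_\fm\rightarrow\widehat{R_\fm}$ then give
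\begin{equation*}
\dim\Supp_R(H^i_\fa(M))\leq 1\quad\text{for every finitely generated }M\text{ and every }i\geq n.\tag{$\dagger$}
\end{equation*}
Let $i\geq n$, and assume that $(0:_{H^i_\fa(M)}\fa)$ is finitely generated for every finitely generated $M$. We show that each $H^i_\fa(M)$ is $\fa$-cofinite, and that the assumption holds again for $i+1$. Then (iii) follows by induction on $i$.

We may replace $M$ by $M/\Gamma_\fa(M)$. Generators $a_1,\ldots,a_r$ of $\fa$ then define an exact sequence
$$0\rightarrow M\xrightarrow{(a_1,\ldots,a_r)}M^r\rightarrow M'\rightarrow 0.$$
Writing $N=H^i_\fa(M)$, we obtain the exact sequence
$$N\xrightarrow{(a_1,\ldots,a_r)}N^r\xrightarrow{\psi}H^i_\fa(M')\rightarrow(0:_{H^{i+1}_\fa(M)}\fa)\rightarrow 0.$$
The module $\Ext^1_R(R/\fa,N)$ is the cokernel of $N\rightarrow\Hom_R(\fa,N)$, and $\Hom_R(\fa,N)\subseteq N^r$. So it embeds in $H^i_\fa(M')$. Being annihilated by $\fa$, it is finitely generated, by the assumption applied to $M'$. By $(\dagger)$ and Proposition \ref{cof} (ii), $N$ is $\fa$-cofinite.

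This holds for every finitely generated module, so $H^i_\fa(M')$ is $\fa$-cofinite as well. By Lemma \ref{image}, so is the cokernel of $\psi$. That cokernel is $(0:_{H^{i+1}_\fa(M)}\fa)$. It is annihilated by $\fa$, and hence it is finitely generated.

(iii) $\Rightarrow$ (iv): Since (iii) implies (i), $(\dagger)$ holds. Let $\fp$ be a minimal prime of $\Ra$ with $\cd(\fa,\Ra/\fp)\geq n$. The modules $H^i_\fa(\Ra)\cong H^i_\fa(R)$ are $\fa$-cofinite for $i\geq n$. By Theorem \ref{gap}, $V(\fa\Ra+\fp)$ lies in the union of their supports. Under the identification $\Ra/\fa\Ra=R/\fa$, this union has dimension at most one, by $(\dagger)$.
\end{proof}

For most rings the criterion can be checked without the $\fa$-adic completion. For local rings we have the following.

\begin{corollary}\label{localcor}
Let $R$ be local. Then the conditions of Theorem \ref{A} hold if and only if $\widehat{R}$ is $n$-admissible. If they fail, then $\Hom_R(R/\fa,H^n_\fa(R/\fp))$ is not finitely generated for some prime $\fp$.
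\end{corollary}

\begin{prf}
Combine Theorem \ref{local} with Proposition \ref{suff} and faithfully flat descent.
\end{prf}

In the next corollary, one may take $R'=R$ if $R$ is regular. If $R$ is excellent, one may take the normalization of $R_{\mathrm{red}}$.

\begin{corollary}\label{normalization}
Let $R'$ be a module-finite $R$-algebra whose local rings are analytically irreducible, and such that $\Spec(R')\rightarrow\Spec(R)$ is surjective. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] The conditions of Theorem \ref{A} hold.
\item[(ii)] $\widehat{R_\fm}$ is $n$-admissible for every maximal ideal $\fm$ of $R$.
\item[(iii)] $V(\fa R')$ is a disjoint union $V(\fa_1)\sqcup V(\fa_2)$ with $\dim(R'/\fa_1)\leq 1$ and $\cd(\fa_2,R')<n$.
\end{enumerate}
\end{corollary}

\begin{prf}
(i) $\Rightarrow$ (ii): Apply Theorem \ref{local} to $R_\fm$.

(ii) $\Rightarrow$ (iii): Let $V(\fa_1)$ be the union of the components of $V(\fa R')$ of height at least $n$, and let $V(\fa_2)$ be the union of the others. Let $\fm'\supseteq\fa R'$ be a maximal ideal, and let $S$ be the completion of $R'_{\fm'}$. This domain is module-finite over some $\widehat{R_\fm}$, so it is $n$-admissible.

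Suppose that $\cd(\fa,S)\geq n$. Then $\dim(S/\fa S)\leq 1$. By Propositions \ref{cd} (ii) and \ref{complete} (i), (ii), every minimal prime of $\fa S$ has height $\cd(\fa,S)$. The same then holds for the minimal primes of $\fa R'_{\fm'}$, so $\fm'\notin V(\fa_2)$.

If $\fm'\in V(\fa_1)$, then $\cd(\fa,S)\geq n$. Hence the two closed sets are disjoint and $\dim(R'/\fa_1)\leq 1$. If $\fm'\in V(\fa_2)$, then $\cd(\fa,S)<n$. Hence $\cd(\fa_2,R')<n$.

(iii) $\Rightarrow$ (i): The ring $\Ra\otimes_RR'$ is the product of the $\fa_1$-adic and the $\fa_2$-adic completions of $R'$. In the first factor $V(\fa)$ has dimension at most one, and in the second $\fa$ has cohomological dimension less than $n$. So this ring is $n$-admissible. It is module-finite over $\Ra$ and its spectrum surjects onto $\Spec(\Ra)$. By Remark \ref{monotone}, $\Ra$ is $n$-admissible.
\end{prf}

We do not know whether (ii) implies (i) when $R$ is not local and no such $R'$ exists. The following example shows that $\Ra$ cannot be replaced by $R$ in Theorem \ref{A} (iv).

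\begin{example}\label{glue}
Let $k$ be a field and $R'=k[x,y,z]$. Put
$$R=\{g\in R'\mid g(x,0,0)=g(x,0,1)\}\qquad\text{and}\qquad\fa=zR'\cap R.$$
Then $R$ is an affine domain with normalization $R'$, obtained by gluing two lines. The set $V(\fa R')$ is the disjoint union of the plane $V(z)$ and the line $V(y,z-1)$. Thus $\dim(R)=3$, $\dim(R/\fa)=2$ and $\cd(\fa,R)=2$. None of the hypotheses of Theorem \ref{known} holds, and the zero ideal of $R$ is $2$-obstructive. Nevertheless, Corollary \ref{normalization} (iii) holds with $n=2$. By Theorem \ref{B}, all the modules $H^i_\fa(M)$ with $M$ finitely generated are $\fa$-cofinite.
\end{example}

\section{Cofiniteness of Complexes and Their Cohomology}

In this section, we take $n=2$ and prove Theorem \ref{B}. We first extend Proposition \ref{suff} to complexes and to all degrees.

\begin{lemma}\label{complexes}
Let $S$ be a $2$-admissible $R$-algebra, and $Y\in\D_f(S)$. Then $H^i_\fa(Y)$ is $\fa$-cofinite for every $i\in\mathbb{Z}$.
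\end{lemma}

\begin{prf}
Since $\RG$ has finite cohomological amplitude, $H^i_\fa(Y)$ depends only on a bounded truncation of $Y$. So we may assume that $Y$ is a bounded complex of finitely generated modules. Let $J$ be the largest ideal of $S$ with $\cd(\fa,J)\leq 1$. By Proposition \ref{suff}, $\dim(S/(\fa S+J))\leq 1$. Consider the exact sequence
$$0\rightarrow JY\rightarrow Y\rightarrow Y/JY\rightarrow 0.$$
Each cohomology module $L$ of $JY$ has support in $\Supp_S(J)$, so $\cd(\fa,L)\leq 1$. As $\RG(L)$ is $\fa$-cofinite and $H^0_\fa(L)$ is finitely generated, $H^1_\fa(L)$ is $\fa$-cofinite. The exact sequences
$$0\rightarrow H^1_\fa(H^{i-1}(JY))\rightarrow H^i_\fa(JY)\rightarrow H^0_\fa(H^i(JY))\rightarrow 0$$
show that every $H^i_\fa(JY)$ is $\fa$-cofinite.

By Proposition \ref{cof} (iii), every $H^i_\fa(Y/JY)$ is $\fa$-cofinite with support of dimension at most one. By Lemma \ref{image}, the connecting maps $H^i_\fa(Y/JY)\rightarrow H^{i+1}_\fa(JY)$ have $\fa$-cofinite kernels, images and cokernels. Each $H^i_\fa(Y)$ is an extension of such a kernel by such a cokernel.
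\end{prf}

The next theorem contains Theorem \ref{B}.

\begin{theorem}\label{all}
Let $\fa$ be an ideal of $R$. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Hom_R(R/\fa,H^2_\fa(M))$ is finitely generated for every finitely generated $R$-module $M$.
\item[(ii)] $H^1_\fa(M)$ is $\fa$-cofinite for every finitely generated $R$-module $M$.
\item[(iii)] $H^i_\fa(M)$ is $\fa$-cofinite for every finitely generated $R$-module $M$ and every $i$.
\item[(iv)] $H^i_\fa(X)$ is $\fa$-cofinite for every $X\in\D_f(R)$ and every $i$.
\item[(v)] A complex $X\in\D^+(R)$ is $\fa$-cofinite if and only if every $H^i(X)$ is $\fa$-cofinite.
\item[(vi)] $\Ra$ is $2$-admissible.
\end{enumerate}
\end{theorem}

\begin{prf}
(i) $\Rightarrow$ (vi): This is Theorem \ref{A}.

(vi) $\Rightarrow$ (iv): Apply Lemma \ref{complexes} to $\Ra\otimes_RX$.

(vi) $\Rightarrow$ (v): Let $X\in\D^+(R)$ be $\fa$-cofinite. Then $\Ra\otimes_RX$ is an $\fa$-cofinite $\Ra$-complex with the same cohomology as $X$. By Lemma \ref{mgm}, it is isomorphic to $\RG(Y)$ for some $Y\in\D^+_f(\Ra)$. So its cohomology modules are $\fa$-cofinite, by Lemma \ref{complexes}. The other implication in (v) always holds.

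(v) $\Rightarrow$ (iii): Apply (v) to $\RG(M)$.

(iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii): Clear.

(ii) $\Rightarrow$ (i): The modules $H^0_\fa(M)$ and $H^1_\fa(M)$ are $\fa$-cofinite, so $\tau_{\geq 2}\RG(M)$ is $\fa$-cofinite. Now use the isomorphism $\Hom_R(R/\fa,H^2_\fa(M))\cong\Ext^2_R(R/\fa,\tau_{\geq 2}\RG(M))$.
\end{prf}

\begin{remark}
In \cite[Theorem 2.4.10]{Fa}, condition (v) for bounded complexes is derived from (iii) under two further assumptions: that $R$ is $\fa$-adically complete, and that the $\fa$-cofinite modules form an abelian subcategory. Theorem \ref{all} removes both. The second is in fact a consequence of (iii), as one sees by applying (v) to the cone of a homomorphism.
\end{remark}

\section{Cofiniteness for Stable Under Specialization Sets}

In this section, we answer \cite[Question 2.5.13]{Fa}. The argument is independent of the earlier sections.

Let $\cZ\subseteq\Spec(R)$ be stable under specialization, and let $F(\cZ)$ be the set of ideals $\fa$ with $V(\fa)\subseteq\cZ$. Local cohomology with support in $\cZ$ is given by
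$$H^i_\cZ(L)\cong\varinjlim_{\fa\in F(\cZ)}H^i_\fa(L)\cong\varinjlim_{\fa\in F(\cZ)}\Ext^i_R(R/\fa,L),$$
and $\cd(\cZ,R)=\sup\{i\mid H^i_\cZ(R)\neq 0\}$. A module $N$ is \emph{$\cZ$-cofinite} if $\Supp_R(N)\subseteq\cZ$ and $\Ext^i_R(R/\fa,N)$ is finitely generated for all $i$ and all $\fa\in F(\cZ)$. The second assertion below is proved in \cite[Theorem 2.5.12]{Fa} for semilocal rings, and the question asks whether that assumption can be dropped.

\begin{theorem}\label{Z}
Let $c\geq 0$ be an integer with $\cd(\cZ,R)\leq c$.
\begin{enumerate}
\item[(i)] Let $N$ be an $R$-module with $\Supp_R(N)\subseteq\cZ$. If $\Ext^i_R(R/\fa,N)$ is finitely generated for all $\fa\in F(\cZ)$ and all $i\leq c$, then $N$ is $\cZ$-cofinite.
\item[(ii)] If $c\leq 1$, then the $\cZ$-cofinite modules form an abelian subcategory of the category of $R$-modules.
\end{enumerate}
\end{theorem}

\begin{prf}
(i): Let $L$ be finitely generated, with syzygies $\Omega^jL$. For $i>c$ we have $H^i_\cZ(L)\cong H^{i+j}_\cZ(\Omega^jL)$ for all $j$. The right-hand side vanishes at a prime $\fp$ once $i+j>\dim(R_\fp)$. Hence $H^i_\cZ(L)=0$ for $i>c$.

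Let $i>c$, and assume inductively that $\Ext^{i-1}_R(R/\fb,N)$ is finitely generated for all $\fb\in F(\cZ)$. A prime filtration shows that $\Ext^{i-1}_R(L,N)$ is then finitely generated for every finitely generated $L$ with support in $\cZ$.

Fix $\fa\in F(\cZ)$, put $\Omega=\Omega^i(R/\fa)$, and let $\xi\in\Ext^i_R(R/\fa,\Omega)$ be the class of the truncated free resolution. Since $H^i_\cZ(\Omega)=0$, there is an ideal $\fb\subseteq\fa$ in $F(\cZ)$ such that $\xi$ maps to zero in $\Ext^i_R(R/\fb,\Omega)$. Every element of $\Ext^i_R(R/\fa,N)$ is the image of $\xi$ under some homomorphism $\Omega\rightarrow N$. So the map $\Ext^i_R(R/\fa,N)\rightarrow\Ext^i_R(R/\fb,N)$ is zero. Therefore $\Ext^i_R(R/\fa,N)$ is a quotient of $\Ext^{i-1}_R(\fa/\fb,N)$, which is finitely generated.

(ii): Let $\varphi$ be a homomorphism of $\cZ$-cofinite modules. As in the proof of Lemma \ref{image}, the modules $\Hom_R(R/\fa,\ker\varphi)$ and $\Ext^1_R(R/\fa,\ker\varphi)$ are finitely generated for all $\fa\in F(\cZ)$. By (i), $\ker\varphi$ is $\cZ$-cofinite. The long exact sequences of $\Ext$ then show that the image and the cokernel of $\varphi$ are $\cZ$-cofinite.
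\end{prf}

\end{document}
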